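# Orientals as free algebras in weak ω-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Lafont and Métayer obtained Street's orientals by iterating, from the empty ω-category, the monad of strict ω-categories with an expansion. We prove this theorem for (∞,∞)-categories. In both the strict and the weak setting we identify the whole monad: it is the join with a point. In the weak setting, the degeneracy equations of an expansion become invertibility conditions, and no further coherence data are needed. We also show that an expansion is equivalent to a set of cells satisfying three elementary axioms. In particular, the coherent algebra structures on an (∞,∞)-category form a set.

## 1. Introduction

### Known results

An *expansion* on a strict ω-category $C$ is an object $o$ together with an oplax transformation $\xi$ from the constant functor $o$ to $\mathrm{id}_C$, such that $\xi(o)$ and all $\xi(\xi(x))$ are identities. The notion is due to Burroni and, under the name *contraction*, to Ara and Maltsiniotis [AM1].

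* Ara, Lafont and Métayer [ALM] proved that strict ω-categories with expansion are monadic over strict ω-categories, and they described the monad on polygraphs. Their main theorem says that its iterates on $\varnothing$ form Street's cosimplicial object of orientals $\mathcal O_\bullet$ [Str].
* Buckley and Garner [BG] obtained the orientals as iterated cones. Ara and Maltsiniotis [AM2] obtained $\mathcal O_\bullet$ from the point $D_0$, viewed as a monoid for their join $\star$.
* An expansion yields a "quasi-initial" object, but the converse fails [AM1]. Gagna, Harpaz and Lanari [GHL] studied contractions of 2-categories.
* In the weak setting, the orientals are freely generated by their cells (Maehara [Ma], Campion [Ca]). Gepner and Heine [GH] extended the join to weak ω-categories.

The last result provides a monad $D_0\star-$ in the weak setting. By definition, its algebras carry an infinite tower of coherence data. To my knowledge they have not been described, and the theorem of [ALM] has had no weak version.

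### New results

Let $\mathcal V$ be either the category $\mathbf{Str}$ of strict ω-categories or the ∞-category $\mathbf{Wk}$ of (∞,∞)-categories. Call a cell *thin* if it is an identity (in $\mathbf{Str}$) or invertible (in $\mathbf{Wk}$). The $n$-cells of $C$ form a space $C_n$, and a *set of cells* means a union of components of these spaces. In $\mathbf{Str}$ all these spaces are discrete, homotopies are equalities, and "contractible" means "a singleton".

Let $(T,\eta,\mu)$ be the monad $D_0\star-$. The cone $TC$ has an apex $o$, and an $(n+1)$-cell $\hat x$ for each $n$-cell $x$ of $C$ (Section 3).

**Definition 1.1.** A *pre-expansion* on $C$ is a map $a:TC\to C$ with a homotopy $a\eta\simeq \mathrm{id}_C$. We write $o$ for $a(o)$ and $\xi(x)$ for $a(\hat x)$. It is an *expansion* if $\xi(o)$ is thin and $\xi\xi(x)$ is thin for every cell $x$.

In $\mathbf{Str}$ this is the notion of [ALM] (Remark 4.3). The next notion mentions neither joins nor oplax transformations.

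**Definition 1.2.** An *initial system* on $C$ is a set of cells $E$ with the following properties.

* **(I1)** The space $E_0$ of objects in $E$ is contractible. For every parallel pair of cells $(z,y)$ with $z\in E$, the space of cells $z\to y$ lying in $E$ is contractible.
* **(I2)** $E$ is closed under taking sources and identities.
* **(I3)** If $v,w\in E$ are $n$-cells, $p+2\le n$, and $f$ is any $(p+1)$-cell, then $(f*_p w)*_{p+1}v\in E$ whenever this composite is defined.

Axiom (I1) is modelled on the quasi-initial sets of [AM1], with uniqueness added.

Let $\mathrm{Exp}(\mathcal V)$ and $\mathrm{Init}(\mathcal V)$ be the ∞-categories of objects with an expansion and with an initial system; their morphisms are specified in Section 5. Let $\mathrm{Alg}_T(\mathcal V)$ be the ∞-category of fully coherent $T$-algebras.

**Theorem.** *Let $\mathcal V$ be $\mathbf{Str}$ or $\mathbf{Wk}$.*

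1. *There are equivalences over $\mathcal V$*
$$\mathrm{Alg}_T(\mathcal V)\xrightarrow{\ \simeq\ }\mathrm{Exp}(\mathcal V)\xrightarrow{\ \simeq\ }\mathrm{Init}(\mathcal V).$$
*The first keeps only the action and its unit homotopy. The second keeps only the set of cells equivalent to $o$ or to some $\xi(x)$.*
2. *The forgetful functors from $\mathrm{Exp}(\mathcal V)$ and $\mathrm{Init}(\mathcal V)$ are monadic, with monad $D_0\star-$. Iterating this monad on any $B$ gives the cosimplicial object $\mathcal O_\bullet\star B$, naturally in $B$. For $B=\varnothing$ it gives Street's $\mathcal O_\bullet$, in $\mathbf{Wk}$ as well as in $\mathbf{Str}$.*
3. *The space of coherent $T$-algebra structures on $C$ is discrete: it is the set of initial systems on $C$. For a functor between two algebras, the space of ways to make it an algebra map is empty or contractible.*

The main theorem of [ALM] is the case $\mathcal V=\mathbf{Str}$, $B=\varnothing$ of part 2. The strict identification of the monad may not surprise experts, although I know no proof of it in the literature. The main new content is the weak case and, in both cases, the description by initial systems. That description says exactly what must be added to a quasi-initial object to obtain a contraction.

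Corollary 6.3 treats $n$-categories and (∞,n)-categories. Section 7 shows that no degeneracy condition can be omitted, that (I3) cannot be omitted, and that the set in part 3 can have any cardinality.

## 2. Conventions and quoted results

Let $\mathbf{Seg}$ be the ∞-category of presheaves of spaces on Joyal's category $\Theta$ that satisfy the Segal condition. Let $D_n$ be the $n$-disk, with $\partial D_0=\varnothing$ and $\partial D_{n+1}=D_n\sqcup_{\partial D_n}D_n$. For $C\in\mathbf{Seg}$ put
$$C_n=\mathrm{Map}(D_n,C),\qquad \mathrm{Sph}_n(C)=\mathrm{Map}(\partial D_n,C).$$
A map is an equivalence if it induces equivalences on all cell spaces.

We write $s,t,1$ for source, target and identity, and $x_i^-,x_i^+$ for the $i$-dimensional source and target of $x$. The composite $y*_px$ requires $x_p^+\simeq y_p^-$. Lower-dimensional cells in a composite are padded with identities. Composable pairs and parallel pairs always include the required identifications. Thus a parallel pair of $n$-cells is a point of $\mathrm{Sph}_{n+1}(C)$.

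An $(n+1)$-cell is *thin* if its component meets the image of $1:C_n\to C_{n+1}$.

The category $\mathbf{Str}$ is the full subcategory of $\mathbf{Seg}$ where all $C_n$ are discrete. The ∞-category $\mathbf{Wk}$ is the reflective subcategory of objects that are complete in the sense of Rezk [Re]. Completeness amounts to two conditions, for all $n$:

* **(C1)** The map $1:C_n\to C_{n+1}$ is an inclusion of components.
* **(C2)** If $u,v,w$ are $(n+1)$-cells and $u*_nv$ and $w*_nu$ are thin, then $u$ is thin.

Strict ω-categories also satisfy (C1). This lets us treat both cases together.

**Lemma 2.1.** *Suppose $C$ satisfies (C1).*

(a) *On the space of thin $(p+1)$-cells, $s$ and $t$ are homotopic, and both are equivalences onto $C_p$.*

(b) *Let $n>p$. On the space of $p$-composable pairs $(x,u)$ with $x\in C_n$ and $u\in C_{p+1}$ thin, the map $(x,u)\mapsto x*_pu$ is homotopic to the projection to $x$. The same holds for $u*_px$.*

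(c) *Composites of thin cells are thin.*

*Proof.* By (C1), the map $1$ identifies $C_p$ with the space of thin $(p+1)$-cells. The claims then become $s1=t1=\mathrm{id}$, the unit laws, and $1_y*_p1_x=1_{y*_px}$. These are equalities of morphisms in $\Theta$. ∎

**Lemma 2.2.** *Let $C\in\mathcal V$. A set of cells closed under sources, targets, identities and compositions is the set of cells of a subobject of $C$ in $\mathcal V$. A map to $C$ factors through a subobject if and only if it sends every cell into that subobject.*

*Proof.* Let $S(\theta)\subset C(\theta)$ consist of the maps sending all cells of $\theta\in\Theta$ into the given set. This is a subpresheaf. Since $\theta$ is generated by its constituent disks, membership can be tested on those disks, so $S$ is Segal. Discreteness, (C1) and (C2) pass from $C$ to $S$.

A monomorphism is levelwise an inclusion of components, and by the Segal condition these components are determined by the cells. This gives the last claim. ∎

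By a *Steiner ω-category* we mean the strict ω-category of an augmented directed complex with a unital, strongly loop-free basis [Ste]. It is freely generated by its atoms, and a cell $x$ is a table of chains $([x_i^-],[x_i^+])_i$. It has no non-identity invertible cells, so it lies in $\mathbf{Wk}$. Orientals, objects of $\Theta$ and the $\partial D_n$ are examples.

Besides standard ∞-category theory, we use three results.

* **(Q1)** [AM2; see also Pol, §17.4] The join is a monoidal structure on $\mathbf{Str}$ with unit $\varnothing$. It preserves connected colimits in each variable and extends the join of Steiner complexes. The cosimplicial object $D_0^{\star(\bullet+1)}$ of the monoid $D_0$ is $\mathcal O_\bullet$.
* **(Q2)** [GH, Theorem 3.7.7 and Introduction] The join on the full subcategory formed by $\varnothing$ and the orientals extends to a monoidal structure on $\mathbf{Seg}$ that preserves weakly contractible colimits in each variable. Every object of $\Theta$ is a retract of an oriental.
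* **(Q3)** [Ca, Theorem C] Consider a pushout square in $\mathbf{Str}$ of four Steiner ω-categories. If the horizontal maps are monomorphisms and the vertical maps are obtained by freely attaching cells, then it is a pushout in $\mathbf{Seg}$, hence in $\mathbf{Wk}$.

Result (Q2) concerns $\mathbf{Seg}$. We pass to $\mathbf{Wk}$ in the next section.

## 3. Cones and slices

For now, let $T=D_0\star-$ on $\mathbf{Str}$ or $\mathbf{Seg}$. It is a monad because the terminal object $D_0$ is uniquely a monoid. The apex of $TB$ is the map $o:D_0=T\varnothing\to TB$.

### Formulas

Let $B$ be a Steiner ω-category. The complex of its strict cone has basis $o$, $b$, $cb$, where $b$ runs over the basis of $B$. The differential is $d(cb)=b-o$ for $b$ of degree $0$, and $d(cb)=b-c(db)$ otherwise.

For an $n$-cell $x$ of $B$, define the $(n+1)$-cell $\hat x$ by the table
$$[\hat x_i^-]=c[x_{i-1}^+],\qquad [\hat x_i^+]=[x_i^+]+c[x_{i-1}^-]\qquad(0\le i\le n+1),$$
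with the conventions $c[x_{-1}^+]=o$, $c[x_{-1}^-]=0$ and $[x^+_{n+1}]=0$. The atoms of the cone on a disk are $o$, the atoms $x$ of the disk, and the corresponding $\hat x$.

Put $W_0(x)=x$, and $W_{k+1}(x)=W_k(x)*_k\widehat{x_k^-}$ for $k<n$. By induction, the table of $W_k(x)$ agrees with that of $\hat x$ below degree $k$ and with that of $x$ above degree $k$. In degree $k$ it is $[x_k^\pm]+c[x_{k-1}^-]$. Comparing tables gives
$$s\hat x=\widehat{tx}\quad(\text{or } o \text{ if } n=0),\qquad t\hat x=W_n(x),\tag{1}$$
$$\widehat{1_x}=1_{\hat x},\qquad \widehat{y*_px}=\big(W_p(y_{p+1}^+)*_p\hat x\big)*_{p+1}\hat y.\tag{2}$$
These are the formulas of [ALM, §2.1]. Note that $W_p(y^+_{p+1})$ is a $(p+1)$-cell. It is $y^+_{p+1}$ whiskered by cells of dimension at most $p$.

By (Q2), the cones in $\mathbf{Seg}$ and in $\mathbf{Str}$ agree naturally on retracts of orientals, hence on $\Theta$. By induction and (Q3), they also agree on $\partial D_n$.

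For arbitrary $B$ and $x:D_n\to B$, put $\hat x=Tx(\hat\iota)$, where $\iota$ is the top cell of $D_n$. Formulas (1) and (2) hold in the universal cases $D_n$ and $D_n\sqcup_{D_p}D_n$. They therefore hold for every $B$, **as homotopies of maps** defined on the space of cells or of composable pairs.

Inspecting the bases and applying (Q3) gives two cell decompositions, valid in both $\mathbf{Str}$ and $\mathbf{Seg}$:

* **(A)** $TD_n$ is obtained from $T\partial D_n\sqcup_{\partial D_n}D_n$ by attaching the $(n+1)$-cell $\hat\iota$ along its boundary.
* **(B)** $TD_{n+1}$ is obtained from the cone on the source of $D_{n+1}$ by gluing $D_{n+1}$ along its source, and then gluing the disk $\hat\iota:D_{n+2}\to TD_{n+1}$ along its target.

### Slices

As a functor to pointed objects, $T$ preserves colimits. It therefore has a right adjoint $(C,o)\mapsto o\backslash C$. Restriction along $\eta$ gives a projection $\pi:o\backslash C\to C$.

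An $n$-cell $\alpha$ of $o\backslash C$ is a pointed map $TD_n\to C$. It has a *base* $\pi\alpha\in C_n$ and a *principal cell* $|\alpha|=\alpha(\hat\iota)\in C_{n+1}$. By (2),
$$|1_\alpha|\simeq1_{|\alpha|},\qquad |\beta*_p\alpha|\simeq(f*_p|\alpha|)*_{p+1}|\beta|,\tag{3}$$
where $f$ is $(\pi\beta)^+_{p+1}$ whiskered by cells of dimension at most $p$.

**Lemma 3.1.** *If $C$ satisfies (C1), then so does $X=o\backslash C$, and a positive-dimensional cell of $X$ is thin if and only if its base and principal cell are thin. If $C$ is complete, so is $X$.*

*Proof.* Let $X'\subset X_{n+1}$ consist of the cells with thin base and thin principal cell. It contains the identities by (3).

By (B), a cell of $X'$ with prescribed source is given by two successive choices. First one chooses a thin $(n+1)$-cell of $C$ with prescribed source, and then a thin $(n+2)$-cell with prescribed target. Both spaces of choices are contractible by Lemma 2.1(a). So $s:X'\to X_n$ is an equivalence, and hence so is its section $1:X_n\to X'$. This proves the first sentence.

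Now let $C$ be complete, and let $\alpha,\beta,\gamma$ be $(n+1)$-cells of $X$ with $\beta*_n\alpha$ and $\alpha*_n\gamma$ thin. Then $\pi\alpha$ is thin by (C2), and $\pi\beta$ is thin by Lemma 2.1(b). In formula (3) for $\beta*_n\alpha$, the cell $f$ is therefore thin, so $|\alpha|*_{n+1}|\beta|$ is thin. Formula (3) for $\alpha*_n\gamma$ shows that $w*_{n+1}|\alpha|$ is thin for some $w$. By (C2), $|\alpha|$ is thin. Hence $\alpha$ is thin. ∎

Let $L:\mathbf{Seg}\to\mathbf{Wk}$ be the reflection. The fibres of $\mathrm{Map}(TB,C)\to C_0$ are the spaces $\mathrm{Map}(B,o\backslash C)$. So Lemma 3.1 shows that $T$ preserves $L$-equivalences. The monad $T$ therefore descends to a monad $LT$ on $\mathbf{Wk}$, whose iterates are the $LT^k$ [HA, 2.2.1.9].

In $\mathbf{Wk}$ we write $T$ for $LT$, and $A\star B$ for $L(A\star B)$. The slice adjunction, formulas (1)–(3) and decomposition (A) remain valid. From now on we work in $\mathcal V$. By (Q1) and (Q2), there is a natural equivalence of cosimplicial objects
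$$T^{\bullet+1}B\simeq\mathcal O_\bullet\star B,\tag{4}$$
where the outermost $T$ corresponds to the vertex $0$.

## 4. From expansions to initial systems

Given a set of cells $E$ in $C$, let $P_n\subset C_n$ be the space of cells whose source lies in $E$, with $P_0=C_0$.

**Lemma 4.1.** *Let $E$ be closed under sources. Then (I1) holds if and only if $E_0$ is contractible and $t:E_{n+1}\to P_n$ is an equivalence for all $n\geq 0$.*

*Proof.* The map $t$ lands in $P_n$ because $st=ss$. Let $Q_n\subset \mathrm{Sph}_n(C)$ consist of the parallel pairs whose first cell lies in $E$, with $Q_0=*$. Axiom (I1) says that all boundary maps $E_n\to Q_n$ are equivalences.

If this holds for a given $n$, then taking the second cell of a pair is an equivalence
$$Q_{n+1}=E_n\times_{\mathrm{Sph}_n(C)}C_n\ \simeq\ Q_n\times_{\mathrm{Sph}_n(C)}C_n=P_n.$$
So it holds for $n+1$ exactly when $t:E_{n+1}\to P_n$ is an equivalence. Both implications follow by induction. ∎

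**Proposition 4.2.** *Given an expansion on $C$, let $E$ be the set of cells equivalent to $o$ or to some $\xi(x)$. Then $E$ is an initial system, and $\xi(z)\simeq1_z$ for all $z\in E$.*

*Proof.* By definition, $\xi(z)$ is thin for $z\in E$. By (1), $E$ is closed under sources.

If $x\in P_n$, then $x_i^-\in E$ for all $i<n$, so the cells $\xi(x_i^-)$ are thin. By Lemma 2.1(b) we can remove them one at a time from the composite $t\xi(x)\simeq a(W_n(x))$, continuously in $x$. This gives a homotopy
$$t\xi\simeq\mathrm{id}\quad\text{on }P_n.\tag{5}$$

Let $N_n\subset C_n$ be the space of cells $x$ with $\xi(x)$ thin. Combining (5), Lemma 2.1(a) and (1), we get homotopies
$$\mathrm{id}\simeq t\xi\simeq s\xi\simeq\xi t\quad\text{on }P_n\cap N_n.\tag{6}$$
For $n=0$, the last map is to be read as the constant map $o$. In particular $P_n\cap N_n\subset E_n$. The reverse inclusion was noted above, so
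$$E_n=P_n\cap N_n.\tag{7}$$

*(I1).* By (6) and (7), $E_0$ is contractible. By (5)–(7), the maps $t:E_{n+1}\to P_n$ and $\xi:P_n\to E_{n+1}$ are inverse equivalences. Now apply Lemma 4.1.

*(I2).* For $z\in E$, the cell $\xi(z)$ is thin, and its target is $z$ by (5). Thus $1_z\simeq\xi(z)\in E$.

*(I3).* By (2), $N_n$ contains the thin $n$-cells. It is also closed under composition. Indeed, if $x,y\in N_n$ and $p<n$, then (2) expresses $\xi(y*_px)$ as a composite of $\xi(x)$, $\xi(y)$ and a cell of dimension $p+1\le n$. All three are thin as $(n+1)$-cells.

Hence the cell $u=(f*_pw)*_{p+1}v$ of (I3) lies in $N_n$. If $n=p+2$, its source is $sv\in E$. If $n>p+2$, its source is $(f*_psw)*_{p+1}sv$, which lies in $E$ by induction on $n$. So $u\in E$ by (7). ∎

**Remark 4.3.** A pre-expansion is the same as an object $o$ and a section of $\pi:o\backslash C\to C$. In $\mathbf{Str}$, decomposition (A) and formula (3) show that such a section is exactly a family of cells $\xi(x)$ satisfying (1) and (2). By Proposition 4.2, it is an expansion exactly when $\xi(o)=1_o$ and $\xi\xi(x)=1_{\xi(x)}$. These are the axioms of [ALM, §2.2].

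## 5. From initial systems to expansions

Let $E$ be an initial system on $C$. Call a map $F:TB\to C$ *special* if $F(o)\in E$ and $F(\hat x)\in E$ for every cell $x$ of $B$. The special maps form a union of components $\mathrm{Map}^{\rm sp}(TB,C)$ of $\mathrm{Map}(TB,C)$. The following unique extension property is the main step.

**Proposition 5.1.** *For every $B\in\mathcal V$, restriction along $\eta$ is an equivalence*
$$\mathrm{Map}^{\rm sp}(TB,C)\xrightarrow{\ \simeq\ }\mathrm{Map}(B,C).$$

*Proof.* Choose $o\in E_0$. Consider the $n$-cells $\alpha$ of $o\backslash C$, for all $n$, such that $|\alpha_i^\pm|\in E$ for all $i\le n$. This set of cells is closed under sources and targets. It is closed under identities by (3) and (I2). It is closed under compositions by (3) and (I3), because each iterated boundary of a composite is either a boundary of a factor or a composite of such boundaries. By Lemma 2.2 it defines a subobject
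$$S\subset o\backslash C.$$

Since $E_0$ is contractible, $\mathrm{Map}^{\rm sp}(TB,C)$ is equivalent to the space of pointed special maps. By adjunction and Lemma 2.2, this space is $\mathrm{Map}(B,S)$. It remains to prove that $\pi:S\to C$ is an equivalence.

By (A), each fibre of
$$S_n\longrightarrow \mathrm{Sph}_n(S)\times_{\mathrm{Sph}_n(C)}C_n\tag{8}$$
is the space of cells $|\alpha|\in E_{n+1}$ with a prescribed boundary. By (1), the prescribed source is $o$ if $n=0$, and otherwise it is the principal cell of an $(n-1)$-cell of $S$. In either case it lies in $E$. So the fibre is contractible by (I1), and (8) is an equivalence.

Suppose that $S_k\to C_k$ is an equivalence for all $k<n$. Then so is $\mathrm{Sph}_n(S)\to\mathrm{Sph}_n(C)$, since $\partial D_n$ is a finite colimit of disks of lower dimension. By (8), so is $S_n\to C_n$. The result follows by induction. ∎

We now specify the ∞-categories in the Theorem.

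The mapping spaces of $\mathrm{Init}(\mathcal V)$ are the components of those of $\mathcal V$ that preserve initial systems. To lift a functor with values in $\mathcal V$ to $\mathrm{Init}(\mathcal V)$, it thus suffices to choose initial systems that are preserved by all morphisms.

The ∞-category of pre-expansions is the pullback
$$\mathrm{Pre}(\mathcal V)=\mathcal V\times_{\mathrm{Fun}(\Lambda^2_0,\mathcal V)}\mathrm{Fun}(\Delta^2,\mathcal V),\tag{9}$$
where $C$ is sent to the horn with edge $01$ equal to $\eta_C$ and edge $02$ equal to $\mathrm{id}_C$. We let $\mathrm{Exp}(\mathcal V)$ be its full subcategory of expansions.

Explicitly, let $(A,a)$ and $(C,b)$ be pre-expansions and let $g:A\to C$ be a map. Let $\mathrm{Ext}(g)$ be the fibre of $\mathrm{Map}(TA,C)\to\mathrm{Map}(A,C)$ over $g$. The space of morphisms $(A,a)\to(C,b)$ over $g$ is the space of paths from $b\circ Tg$ to $g\circ a$ in $\mathrm{Ext}(g)$.

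**Proposition 5.2.** *The construction of Proposition 4.2 is an equivalence $\mathrm{Exp}(\mathcal V)\to\mathrm{Init}(\mathcal V)$ over $\mathcal V$.*

*Proof.* Let $(A,a)$ and $(C,b)$ be expansions, and let $g:A\to C$. By Proposition 5.1, the special maps form a single contractible component of $\mathrm{Ext}(g)$. This component contains $b\circ Tg$. It contains $g\circ a$ exactly when $g$ preserves the initial systems. So the space of morphisms over $g$ is contractible in that case, and empty otherwise. Hence the functor is well defined and fully faithful.

For essential surjectivity, let $E$ be an initial system on $C$. Proposition 5.1 gives a special extension $a:TC\to C$ of $\mathrm{id}_C$. It is a pre-expansion for which $o$ and all $\xi(x)$ lie in $E$.

We show by induction on $n$ that $\xi(z)\simeq1_z$ for $z\in E_n$. Let $x\in P_n$. The cells $\xi(x_i^-)$ with $i<n$ are thin by the induction hypothesis, so $t\xi(x)\simeq x$ as in (5). In particular, $\xi(z)$ and $1_z$ are cells of $E_{n+1}$ with equivalent targets. They are equivalent by Lemma 4.1. This completes the induction and shows that $a$ is an expansion.

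Finally, let $w\in E_{n+1}$. Then $tw\in P_n$, so $w$ and $\xi(tw)$ are cells of $E_{n+1}$ with equivalent targets. Thus $w\simeq\xi(tw)$. Since $E_0$ is the component of $o$, the initial system of $a$ is $E$. ∎

## 6. Free expansions and proof of the Theorem

Keeping only the action and its unit homotopy defines a functor $\Phi:\mathrm{Alg}_T(\mathcal V)\to\mathrm{Pre}(\mathcal V)$ over $\mathcal V$.

**Lemma 6.1.** *The functor $\Phi$ takes values in $\mathrm{Exp}(\mathcal V)$.*

*Proof.* Let $(C,a)$ be an algebra and $x:D_n\to C$ a cell. By associativity and the naturality of $\mu$,
$$\xi\xi(x)\simeq (a\circ Ta)(\hat{\hat x})\simeq(a\circ\mu_C)(\hat{\hat x})\simeq(a\circ Tx)\big(\mu_{D_n}(\hat{\hat\iota})\big).$$
The cell $\mu_{D_n}(\hat{\hat\iota})$ is an $(n+2)$-cell of the $(n+1)$-category $TD_n$, so it is thin. Hence $\xi\xi(x)$ is thin. In the same way, $\xi(o)$ is the image of a $1$-cell of $T\varnothing=D_0$, so it is thin. ∎

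In particular, $(TB,\mu_B)$ is an expansion. Since $\mu\circ T\eta\simeq\mathrm{id}$, its origin is the apex $o$, and $\xi(\eta x)\simeq\hat x$ for each cell $x$ of $B$.

**Proposition 6.2.** *The map $\eta:B\to TB$ exhibits $(TB,\mu_B)$ as the free expansion on $B$.*

*Proof.* Let $E$ be an initial system on $C$. By Propositions 5.1 and 5.2, it suffices to show that a map $F:TB\to C$ preserves initial systems if and only if it is special. The "only if" direction holds because $o$ and all $\hat x$ belong to the initial system of $TB$.

Suppose that $F$ is special. Let $Z$ be the set of cells $z$ of $TB$ with $F\xi(z)\in E$. We must show that $Z$ contains every cell. It has the following properties.

* It is closed under identities and compositions, by (2), (I2) and (I3).
* It contains each $\eta x$, since $\xi(\eta x)\simeq\hat x$.
* It contains $o$ and each $\hat x$. For such a cell $z$ we have $\xi(z)\simeq1_z$ by Proposition 4.2, and $1_{Fz}\in E$.

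The ω-category $TD_n$ is generated by its atoms. So for each cell $x:D_n\to B$, the map $Tx$ sends all cells of $TD_n$ into $Z$.

Let $G:TB\to F(o)\backslash C$ be adjoint to $F\circ\mu_B$, so that $|Gz|\simeq F\xi(z)$. Let $R\subset TB$ be the preimage under $G$ of the subobject $S$ from the proof of Proposition 5.1. Its cells are those which lie in $Z$ together with all their iterated boundaries. Thus $R$ contains the apex, and every $Tx$ factors through $R$.

Right adjoints preserve monomorphisms, so $o\backslash R$ is a subobject of $o\backslash TB$. We have just shown that the unit $B\to o\backslash TB$ sends every cell into it. By Lemma 2.2 the unit factors through $o\backslash R$. By adjunction, $\mathrm{id}_{TB}$ factors through $R$. Hence every cell of $TB$ lies in $Z$. ∎

**Proof of the Theorem.** The forgetful functor $U:\mathrm{Exp}(\mathcal V)\to\mathcal V$ has a left adjoint by Proposition 6.2. It is conservative by (9).

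Since $T$ preserves geometric realizations, (9) also shows that $\mathrm{Pre}(\mathcal V)$ has geometric realizations and that they are computed in $\mathcal V$. Let $X_\bullet$ be a $U$-split simplicial object of $\mathrm{Exp}(\mathcal V)$, with realization $X$ in $\mathrm{Pre}(\mathcal V)$. The augmentation from its degree-zero term to $X$ has a section in $\mathcal V$, so it is surjective on components of cell spaces. It also preserves $o$, $\xi$ and thin cells. Hence $X$ is an expansion.

By the Barr–Beck–Lurie theorem [HA, 4.7.3.5], $U$ is monadic. By Proposition 6.2, $\Phi$ sends free algebras to free expansions, compatibly with the units. A functor over $\mathcal V$ between monadic ∞-categories with this property is an equivalence [HA, 4.7.3.16]. Together with Proposition 5.2, this proves part 1.

Part 2 follows from part 1 and (4).

For part 3, the functor $\mathrm{Init}(\mathcal V)\to\mathcal V$ is an inclusion of components on mapping spaces. Its fibre over $C$ is the poset of initial systems on $C$, ordered by inclusion. This poset is discrete because the functor is conservative. ∎

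Let $\mathcal V_n\subset\mathcal V$ be the reflective subcategory of objects whose cells of dimension greater than $n$ are thin. It consists of the strict $n$-categories or of the (∞,n)-categories. Let $\tau_n$ be the reflection.

**Corollary 6.3.** *The objects of $\mathcal V_n$ with an expansion, or equivalently with an initial system, are monadic over $\mathcal V_n$. The monad is $\tau_nT$, and its iterates on $B$ form the cosimplicial object $\tau_n(\mathcal O_\bullet\star B)$.*

*Proof.* By the description of thin cells in Lemma 3.1, slices of objects of $\mathcal V_n$ lie in $\mathcal V_n$. As in Section 3, $T$ therefore descends to a monad $\tau_nT$ on $\mathcal V_n$, with iterates $\tau_nT^k$. Its algebras are the $T$-algebras whose underlying object lies in $\mathcal V_n$. Now apply the Theorem. ∎

## 7. Sharpness

The examples below are strict and have no non-identity invertible cells. They therefore apply to both $\mathbf{Str}$ and $\mathbf{Wk}$.

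**No degeneracy condition can be omitted.** Let $(\mathrm d_{-1})$ be the condition that $\xi(o)$ is thin. For $k\ge0$, let $(\mathrm d_k)$ be the condition that $\xi\xi(x)$ is thin for all $k$-cells $x$.

Let $M$ be the category with one object $o$ and one non-identity arrow $e=e^2$. Setting $\xi(o)=e$ defines a natural transformation from the constant functor to the identity. This pre-expansion satisfies every condition except $(\mathrm d_{-1})$.

The suspension $\Sigma C$ has objects $0$ and $1$, with $\mathrm{Hom}(0,1)=C$ and no other non-identity cells. A pre-expansion on $C$ induces one on $\Sigma C$, with origin $0$ and
$$\xi(0)=1_0,\qquad \xi(1)=\Sigma o,\qquad \xi(\Sigma x)=\Sigma\xi(x).$$
Formulas (1) and (2) for $\Sigma C$ reduce to those for $C$ and the unit laws. This pre-expansion satisfies $(\mathrm d_{-1})$, and it satisfies $(\mathrm d_{k+1})$ exactly when $C$ satisfies $(\mathrm d_k)$. So for each $k\ge-1$, the pre-expansion on $\Sigma^{k+1}M$ satisfies every condition except $(\mathrm d_k)$.

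**Axiom (I3) cannot be omitted.** The only distinct parallel $2$-cells of $\mathcal O_3$ are
$$u=(\langle23\rangle*_0\langle012\rangle)*_1\langle023\rangle,\qquad u'=(\langle123\rangle*_0\langle01\rangle)*_1\langle013\rangle,$$
and its generating $3$-cell goes from $u$ to $u'$. Let $C$ be obtained by reversing this $3$-cell.

Exactly one set of cells of $C$ satisfies (I1) and (I2). It consists of the object $0$, the edges $\langle0i\rangle$, all $2$-cells out of these edges except $u$, the $3$-cell $u'\to u$, and the iterated identities of these cells. It contains $\langle012\rangle$ and $\langle023\rangle$ but not $u$, so (I3) fails. Thus $C$ has no expansion.

**The set of algebra structures can have any cardinality.** Let $I$ be a set. Define a poset-enriched category $C$ with object set $I$ by $C(i,i)=\{1<e\}$ and $C(i,j)=\{e\}$ for $i\ne j$. Every composite involving an $e$ is $e$.

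In an initial system with object $i$, axiom (I1) forces the $1$-cells to be the least elements of the posets $C(i,j)$. It then forces the higher cells to be all cells whose $1$-source is such a least element. Conversely, this set satisfies (I1) and (I2). It satisfies (I3) because the composite in (I3) has the same $1$-source as $v$.

So the $T$-algebra structures on $C$ are in bijection with $I$. Unlike an initial object of a category, an expansion need not be unique, and "discrete" in part 3 of the Theorem cannot be improved.

## References

* [ALM] D. Ara, Y. Lafont, F. Métayer, *Orientals as free algebras*, Higher Structures 7 (2023), 293–327; arXiv:2209.08022.
* [AM1] D. Ara, G. Maltsiniotis, *Le type d'homotopie de la ∞-catégorie associée à un complexe simplicial*, arXiv:1503.02720.
* [AM2] D. Ara, G. Maltsiniotis, *Joint et tranches pour les ∞-catégories strictes*, Mém. Soc. Math. Fr. 165 (2020).
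* [BG] M. Buckley, R. Garner, *Orientals and cubes, inductively*, arXiv:1509.00618.
* [Ca] T. Campion, *An (∞,n)-categorical pasting theorem*, arXiv:2311.00200.
* [GH] D. Gepner, H. Heine, *An oriented Street–Roberts conjecture*, arXiv:2606.29373.
* [GHL] A. Gagna, Y. Harpaz, E. Lanari, *Bilimits are bifinal objects*, arXiv:2103.16394.
* [HA] J. Lurie, *Higher Algebra*, 2017.
* [Ma] Y. Maehara, *Orientals as free weak ω-categories*, J. Pure Appl. Algebra 227 (2023).
* [Pol] D. Ara, A. Burroni, Y. Guiraud, P. Malbos, F. Métayer, S. Mimram, *Polygraphs: From Rewriting to Higher Categories*, arXiv:2312.00429.
* [Re] C. Rezk, *A cartesian presentation of weak n-categories*, Geom. Topol. 14 (2010), 521–571.
* [Ste] R. Steiner, *Omega-categories and chain complexes*, Homology Homotopy Appl. 6 (2004), 175–200.
* [Str] R. Street, *The algebra of oriented simplexes*, J. Pure Appl. Algebra 49 (1987), 283–335.
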